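\documentclass[11pt]{amsart}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\eproof}{\mbox{\ }\hfill $\Box$ \par \vskip 10pt}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{corol}[Theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[An elementary proof of parabolic eigenvalue-free regions]{An elementary proof of parabolic eigenvalue-free regions for the degenerate isotropic transmission problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider two refraction indices whose difference vanishes on the boundary to a fixed finite order. We give a short proof, without pseudodifferential calculus, of Vodev's theorem that the transmission eigenvalues lie in a parabolic neighbourhood of the real axis. The proof yields the exponent $1/2+\epsilon$ for every order of vanishing.
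\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $\Omega$ be a bounded domain in ${\bf R}^d$, $d\ge2$, whose boundary $\Gamma$ is of class $C^\infty$, and let $\nu$ be the inward unit normal. Fix two refraction indices, that is, positive functions $n_1,n_2\in C^\infty(\overline\Omega)$. The transmission eigenvalues are the numbers $\lambda\neq0$, $\re\lambda\ge0$, for which some non-zero pair $(u_1,u_2)\in L^2(\Omega)^2$ satisfies
\begin{equation}\label{itp}
\left\{
\begin{array}{lll}
(\Delta+\lambda^2n_k)u_k=0,\quad k=1,2,&\mbox{in}&\Omega,\\
u_1=u_2,\quad\partial_\nu u_1=\partial_\nu u_2&\mbox{on}&\Gamma.
\end{array}
\right.
\end{equation}
If $n_1-n_2$ has no zeros on $\Gamma$, they all lie in a strip $|\im\lambda|\le C$, by a theorem of Vodev \cite{V2}. We are concerned with the degenerate case in which, for some integer $j\ge1$,
\begin{equation}\label{c1}
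\partial_\nu^s(n_1-n_2)=0\quad\mbox{on }\Gamma\mbox{ for }0\le s<j,
\end{equation}
\begin{equation}\label{c2}
\partial_\nu^j(n_1-n_2)\neq0\quad\mbox{at every point of }\Gamma.
\end{equation}
Here a strip is no longer enough, as Colton, Leung and Meng \cite{CLM} showed. The work of Lakshtanov and Vainberg \cite{LV} excludes large eigenvalues from every sector $|\arg\lambda|\ge\varepsilon>0$. Vodev \cite[Theorem 1.1]{V3} then excluded eigenvalues from the parabolic region
\begin{equation}\label{old}
\re\lambda\ge0,\quad|\im\lambda|\ge C(\re\lambda+1)^{1-\kappa_j},\qquad\kappa_j=\frac{2}{3j+2}.
\end{equation}
His proof uses the semi-classical parametrix of \cite{V1} for the Dirichlet-to-Neumann (DN) map. It follows the normal derivatives of the index through the eikonal and transport equations, and inverts an operator whose symbol degenerates in the glancing region. He later enlarged \eqref{old} in \cite{V4}, by means of second microlocalization and Fourier integral operators. Our purpose is to obtain \eqref{old} by a short and elementary argument. We prove the following stronger statement.

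\begin{Theorem}\label{main}
Assume \eqref{c1} and \eqref{c2}. For every $0<\epsilon<1/2$ there is $C_\epsilon>0$ such that the set
\begin{equation}\label{new}
\left\{\lambda\in{\bf C}:\ \re\lambda\ge0,\ |\im\lambda|\ge C_\epsilon(\re\lambda+1)^{1/2+\epsilon}\right\}
\end{equation}
contains no transmission eigenvalue.
\end{Theorem}

Since $1-\kappa_j\ge3/5$, the choice $\epsilon=1/10$ gives \eqref{old} for all $j\ge1$. Our construction stops at the exponent $1/2$, whereas the parametrix of \cite{V4} is valid down to $1/3$, and we do not claim to recover all the results of that paper.

The idea is to replace the symbol of the DN map by the operator $\mu=(L-\lambda^2)^{1/2}$, where $L$ is a weighted Laplacian on $\Gamma$. We build approximate solutions from terms $D\phi(t\mu)e^{-t\mu}$ and powers of $\mu$. Here $t$ is a normal variable, $\phi$ is a polynomial and $D$ is a differential operator. All functions of $L$ are kept to the right of $D$. The only equation to be solved is then $\psi''-2\psi'=\phi$ in polynomials, and all symbol estimates are replaced by one inequality between complex numbers. The difference of the two DN maps comes out as $\lambda^2b\,\mu^{-j-1}$, with $b$ a nowhere vanishing function, plus an error which is small relative to this term. Besides the spectral theorem, we use only classical elliptic regularity and trace theorems.

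Several ingredients come from earlier work. The reduction to the difference of the DN maps is used in \cite{LV,V1,V3}. The symbol of the leading term, and the comparison of approximate and exact solutions through the Dirichlet resolvent, appear in \cite{V3}. Correctors of the form polynomial times exponential belong to the boundary-layer method of Vishik and Lyusternik \cite{VL}, and $e^{-t\mu}$ is the familiar Poisson operator of a product collar (see e.g.\ \cite{G}). Commuting the functions of a model operator to one side is the device by which Agmon and Kannai \cite{AK} expanded resolvents outside a parabolic region.

Section 2 introduces the operators we need and bounds them. The approximate solutions are built in Section 3, and Theorem \ref{main} is deduced in Section 4.

\section{Basic properties of the boundary-layer operators}

From now on $0<\epsilon<1/2$ is fixed and
\begin{equation}\label{reg}
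|\lambda|\ge1,\qquad|\im\lambda|\ge|\lambda|^{1/2+\epsilon}.
\end{equation}
The constants implicit in $\lesssim$ depend neither on $\lambda$ nor on the functions being estimated.

Put $n_0=n_1|_\Gamma=n_2|_\Gamma$ and $L=-n_0^{-1}\Delta_\Gamma$, where $\Delta_\Gamma$ is the Laplace--Beltrami operator of $\Gamma$. The operator $L$ is elliptic, and it is self-adjoint and non-negative on $L^2(\Gamma,n_0\,dS)$. We denote the norm of this space by $\|\cdot\|$. Parametrize a collar of $\Gamma$ by
$$x=y+t\,n_0(y)^{-1/2}\nu(y),\qquad y\in\Gamma,\quad0\le t\le\delta,$$
with $\delta>0$ small. At $t=0$ we have $\partial_\nu=n_0^{1/2}\partial_t$, and $\Delta$ has the same principal symbol as $n_0\partial_t^2+\Delta_\Gamma$. Therefore, on the collar,
\begin{equation}\label{P}
P_k:=n_k^{-1}\Delta+\lambda^2=\partial_t^2-L+\lambda^2+tB_k+C_k,\qquad k=1,2,
\end{equation}
where $B_k$ and $C_k$ are differential operators of orders at most $2$ and $1$, with smooth coefficients independent of $\lambda$.

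Using an eigenbasis of $L$, define
$$\mu=(L-\lambda^2)^{1/2},\quad\re\mu>0,\qquad\Lambda=(L+|\lambda|^2)^{1/2}.$$
The square root is well defined because $\lambda^2\notin[0,\infty)$. Inequalities between functions of $L$ are understood eigenvalue by eigenvalue. Clearly $\Lambda\ge|\lambda|\ge1$ and $\Lambda\ge|\mu|\ge\re\mu$. By ellipticity of $L$, every differential operator $D$ of order at most $m$ on $\Gamma$ satisfies
\begin{equation}\label{ell}
\|Df\|\lesssim\|(L+1)^{m/2}f\|\le\|\Lambda^mf\|.
\end{equation}

\begin{lemma}\label{scalar}
We have
$$\frac{\Lambda^2}{|\mu|(\re\mu)^2}\le4\Lambda^{-2\epsilon},\qquad\frac{\Lambda^3}{|\mu|^4}\le4\Lambda^{-2\epsilon},\qquad\frac{|\mu|}{\re\mu}\le2\Lambda.$$
\end{lemma}

{\it Proof.} Choose $\zeta=\pm i\lambda$ so that $\re\zeta=|\im\lambda|$. At an eigenvalue $\sigma\ge0$ of $L$ we have $\mu^2=\sigma+\zeta^2$, whence $\re(\bar\zeta\mu^2)=\Lambda^2\re\zeta$. Thus
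$$(\Lambda^2+|\mu|^2)\,|\im\lambda|=\re\big(\bar\zeta\mu(\mu+\bar\mu)\big)\le2|\lambda|\,|\mu|\re\mu.$$
By \eqref{reg}, $|\im\lambda|/|\lambda|\ge\Lambda^{-1/2+\epsilon}$, and so $2|\mu|\re\mu\ge\Lambda^{3/2+\epsilon}$. The first two quotients in the lemma are at most $\Lambda^3(|\mu|\re\mu)^{-2}$, and the third is at most $\Lambda^2(|\mu|\re\mu)^{-1}$. The bounds follow.
\eproof

For integers $m,p\ge0$, let $\E^{m,p}$ be the space of finite sums of operators
\begin{equation}\label{term}
D\,\mu^a\phi(t\mu)e^{-t\mu}.
\end{equation}
Here $0\le a\le m$ is an integer, $\phi$ is a polynomial of degree at most $p$, and $D=D(t)$ is a differential operator on $\Gamma$ of order at most $m-a$, with coefficients which are smooth on $[0,\delta]\times\Gamma$ and vanish near $t=\delta$. None of $a,\phi,D$ depends on $\lambda$. After extension by zero outside the collar, \eqref{term} maps $C^\infty(\Gamma)$ to $C^\infty(\overline\Omega)$. A function of $L$ written on the right of such an operator is applied first.

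The $t$-derivative of $\phi(t\mu)e^{-t\mu}$ is $\mu(\phi'-\phi)(t\mu)e^{-t\mu}$. Hence, for any $\lambda$-independent differential operator $A$ of order at most $r$ on the collar,
\begin{equation}\label{rules}
A\,\E^{m,p}\subset\E^{m+r,p},\qquad\E^{m,p}\mu\subset\E^{m+1,p},\qquad t\,\E^{m,p}\mu\subset\E^{m,p+1}.
\end{equation}
Finally, for $N\ge1$ let
$$\F_N^p=\sum_{\ell\ge N}\E^{2\ell,2\ell+p}\mu^{-3\ell},$$
where only finite sums are taken. These spaces decrease with $N$ and increase with $p$.

\begin{lemma}\label{bounds}
If $X\in\F_N^p$, $N\ge1$, then for all $f\in C^\infty(\Gamma)$,
\begin{align}
\|Xf\|_{L^2(\Omega)}&\lesssim\|\Lambda^{p-2\epsilon N}f\|,\label{int}\\
\big\|\partial_tXf|_{t=0}\big\|&\lesssim|\lambda|^{-2\epsilon}\|\mu f\|.\label{bdy}
\end{align}
\end{lemma}

{\it Proof.} We may assume that $X\in\E^{2\ell,2\ell+p}\mu^{-3\ell}$ with $\ell\ge N$. A polynomial $\phi$ of degree at most $r$ satisfies
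$$|\phi(t\mu)e^{-t\mu}|\lesssim(1+t|\mu|)^re^{-t\re\mu}\lesssim(|\mu|/\re\mu)^r,\qquad t\ge0.$$
By \eqref{ell} it follows that $\|Xf(t,\cdot)\|\lesssim\|Mf\|$ uniformly in $t$, where
$$M=\frac{\Lambda^{2\ell}}{|\mu|^{3\ell}}\left(\frac{|\mu|}{\re\mu}\right)^{2\ell+p}=\left(\frac{\Lambda^2}{|\mu|(\re\mu)^2}\right)^{\ell}\left(\frac{|\mu|}{\re\mu}\right)^p\lesssim\Lambda^{p-2\epsilon N}$$
by Lemma \ref{scalar}. This proves \eqref{int}. Next, $\partial_tX\in\E^{2\ell+1,2\ell+p}\mu^{-3\ell}$. At $t=0$ the factors $\phi(t\mu)e^{-t\mu}$ are constants, so the left side of \eqref{bdy} is $\lesssim\|\Lambda^{2\ell+1}|\mu|^{-3\ell}f\|$. Since $\ell\ge1$ and $|\mu|\le\Lambda$, Lemma \ref{scalar} gives
$$\Lambda^{2\ell+1}|\mu|^{-3\ell-1}\le\left(\Lambda^3|\mu|^{-4}\right)^\ell\lesssim|\lambda|^{-2\epsilon},$$
and \eqref{bdy} follows.
\eproof

\section{Construction of the approximate solutions}

By \eqref{c1} we can write $1-n_1/n_2=t^jq$ on the collar, with $q$ smooth. Then
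\begin{equation}\label{P2}
P_2=(n_1/n_2)P_1+\lambda^2t^jq.
\end{equation}
In view of \eqref{c2}, the function
$$b:=-2^{-j-1}j!\,n_0^{1/2}\,q|_{t=0}=2^{-j-1}n_0^{-(j+1)/2}\,\partial_\nu^j(n_1-n_2)|_\Gamma$$
has no zeros on $\Gamma$. This section is devoted to the following result.

\begin{Theorem}\label{quasi}
There are operators $U_1,U_2:C^\infty(\Gamma)\to C^\infty(\overline\Omega)$ such that $U_kf|_\Gamma=f$ and, with $g=\mu^{-j-1}f$,
\begin{align}
\|P_kU_kf\|_{L^2(\Omega)}&\lesssim|\lambda|^{-1}\|g\|,\qquad k=1,2,\label{q1}\\
\big\|\partial_\nu(U_1f-U_2f)|_\Gamma-\lambda^2bg\big\|&\lesssim|\lambda|^{2-2\epsilon}\|g\|.\label{q2}
\end{align}
\end{Theorem}

We first compute the action of $P_k$ on a single term.

\begin{lemma}\label{step}
If $X=D\mu^a\psi(t\mu)e^{-t\mu}$ is a term of $\E^{m,p}$ as in \eqref{term}, then
$$P_kX\mu^{-2}-D\mu^a(\psi''-2\psi')(t\mu)e^{-t\mu}\in\E^{m+2,p+1}\mu^{-3}.$$
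\end{lemma}

{\it Proof.} Write $X=DY$ with $Y=\mu^a\psi(t\mu)e^{-t\mu}$. As $Y$ is a function of $L$, we have $(L-\lambda^2)Y=\mu^2Y$, and \eqref{P} gives
$$P_kX=D(\partial_t^2-\mu^2)Y+[\partial_t^2-L,D]Y+C_kX+tB_kX.$$
The first term equals $D\mu^{a+2}(\psi''-2\psi')(t\mu)e^{-t\mu}$. The commutator has order at most $m-a+1$, so the second and third terms lie in $\E^{m+1,p}$. The fourth lies in $t\,\E^{m+2,p}$. By \eqref{rules}, these last three terms all belong to $\E^{m+2,p+1}\mu^{-1}$.
\eproof

For every polynomial $\phi$, the problem
\begin{equation}\label{ode}
\psi''-2\psi'=\phi,\qquad\psi(0)=0,
\end{equation}
has a polynomial solution of degree at most $\deg\phi+1$. It is determined by $\psi'=-\sum_{r\ge0}2^{-r-1}\phi^{(r)}$. This allows us to remove errors to any order.

\begin{lemma}\label{solve}
Let $k\in\{1,2\}$, $F\in\F_1^p$ and $N\ge1$. There is $X\in\F_1^{p+1}$ such that $X|_{t=0}=0$ and $P_kX\mu^{-2}+F\in\F_N^p$.
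\end{lemma}

{\it Proof.} We use induction on $N$, starting with $X=0$ for $N=1$. Suppose that $P_kX\mu^{-2}+F\in\F_N^p$. This error is a finite sum of terms
$$D\mu^a\phi(t\mu)e^{-t\mu}\mu^{-3\ell}\in\E^{2\ell,2\ell+p}\mu^{-3\ell},\qquad\ell\ge N.$$
For each of them, subtract $D\mu^a\psi(t\mu)e^{-t\mu}\mu^{-3\ell}$ from $X$, with $\psi$ given by \eqref{ode}. This correction lies in $\F_1^{p+1}$ and vanishes at $t=0$. By Lemma \ref{step}, it replaces the term in question by an element of $\E^{2\ell+2,2\ell+p+2}\mu^{-3\ell-3}\subset\F_{N+1}^p$.
\eproof

{\it Proof of Theorem \ref{quasi}.} Fix an integer $N$ with $2\epsilon N\ge j+5$, and a smooth function $\chi(t)$ which equals $1$ at $t=0$ and vanishes near $t=\delta$.

Let $V_0=\chi e^{-t\mu}$. Lemma \ref{step} with $\psi=1$ shows that $P_1V_0\mu^{-2}\in\F_1^0$. By Lemma \ref{solve} there is $V_1\in\F_1^1$, vanishing at $t=0$, such that $V=V_0+V_1$ satisfies
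$$R_1:=P_1V\mu^{-2}\in\F_N^0.$$

To pass from $P_1$ to $P_2$ we must compensate for the last term in \eqref{P2}. Let $\psi$ solve \eqref{ode} with $\phi(s)=-s^j$, so that $\psi'(0)=2^{-j-1}j!$, and put $W_0=\chi q\,\psi(t\mu)e^{-t\mu}$. By Lemma \ref{step} and \eqref{rules},
$$P_2W_0\mu^{-2}+t^jqV_0\mu^j\in\F_1^j,\qquad t^jqV_1\mu^j\in\F_1^{j+1}.$$
Apply Lemma \ref{solve} to the sum of these two operators. We get $W_1\in\F_1^{j+2}$, vanishing at $t=0$, such that $W=W_0+W_1$ satisfies
$$R_2:=P_2W\mu^{-2}+t^jqV\mu^j\in\F_N^{j+1}.$$

Now set
$$U_1f=Vf,\qquad U_2f=Vf+\lambda^2W\mu^{-1}g,\qquad g=\mu^{-j-1}f.$$
Both functions equal $f$ on $\Gamma$, since $V|_{t=0}=I$ and $W|_{t=0}=0$. By \eqref{P2},
$$P_1U_1f=R_1\mu^{j+3}g,\qquad P_2U_2f=(n_1/n_2)R_1\mu^{j+3}g+\lambda^2R_2\mu g.$$
By \eqref{int}, their norms in $L^2(\Omega)$ are $\lesssim\|\Lambda^{j+4-2\epsilon N}g\|\le|\lambda|^{-1}\|g\|$, which is \eqref{q1}. Finally, $\partial_tW_0|_{t=0}=\psi'(0)\,q|_{t=0}\,\mu$, and therefore
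$$\partial_\nu(U_1f-U_2f)|_\Gamma=\lambda^2bg-\lambda^2n_0^{1/2}\,\partial_tW_1\mu^{-1}g|_{t=0}.$$
Thus \eqref{q2} follows from \eqref{bdy} applied to $W_1$.
\eproof

\section{Proof of Theorem \ref{main}}

The operator $-n_k^{-1}\Delta$ with domain $H^2(\Omega)\cap H_0^1(\Omega)$ is self-adjoint and non-negative on $L^2(\Omega,n_k\,dx)$. For $\sigma\ge0$ we have
$$|\sigma-\lambda^2|=|\sqrt\sigma-\lambda|\,|\sqrt\sigma+\lambda|\ge|\im\lambda|^2\ge1.$$
Hence $\|w\|_{L^2(\Omega)}\lesssim\|P_kw\|_{L^2(\Omega)}$ for $w\in H^2(\Omega)\cap H_0^1(\Omega)$. For such $w$, the trace theorem and the $H^2$ estimate for the Dirichlet Laplacian then give
\begin{equation}\label{dir}
\big\|\partial_\nu w|_\Gamma\big\|\lesssim\|w\|_{H^2(\Omega)}\lesssim\|\Delta w\|_{L^2(\Omega)}\lesssim|\lambda|^2\|P_kw\|_{L^2(\Omega)}.
\end{equation}

We also recall the following classical facts \cite[Chapter 2, Sections 6 and 7]{LM}, which we use only for fixed $\lambda$. A solution $u\in L^2(\Omega)$ of $P_ku=0$ has traces $u|_\Gamma\in H^{-1/2}(\Gamma)$ and $\partial_\nu u|_\Gamma\in H^{-3/2}(\Gamma)$, which depend continuously on $u$. Since $\lambda^2$ is not a Dirichlet eigenvalue, $u\mapsto u|_\Gamma$ is an isomorphism from the space of these solutions onto $H^{-1/2}(\Gamma)$, and $u$ is smooth up to $\Gamma$ when $u|_\Gamma$ is smooth. So the DN maps $\mathcal N_k(\lambda):u|_\Gamma\mapsto\partial_\nu u|_\Gamma$ and their difference
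$$T(\lambda)=\mathcal N_1(\lambda)-\mathcal N_2(\lambda)$$
are continuous from $H^{-1/2}(\Gamma)$ to $H^{-3/2}(\Gamma)$.

\begin{Theorem}\label{dn}
If $\lambda$ satisfies \eqref{reg} and $f\in H^{-1/2}(\Gamma)$, then $T(\lambda)f\in L^2(\Gamma)$ and
\begin{equation}\label{T}
\big\|T(\lambda)f-\lambda^2b\,\mu^{-j-1}f\big\|\lesssim|\lambda|^{2-2\epsilon}\|\mu^{-j-1}f\|.
\end{equation}
\end{Theorem}

{\it Proof.} Let $f$ be smooth, and let $u_k$ solve $P_ku_k=0$, $u_k|_\Gamma=f$. Applying \eqref{dir} to $w=u_k-U_kf$ and using \eqref{q1}, we get
$$\big\|\mathcal N_k(\lambda)f-\partial_\nu U_kf|_\Gamma\big\|\lesssim|\lambda|\,\|\mu^{-j-1}f\|.$$
Together with \eqref{q2} this proves \eqref{T}, because $2\epsilon<1$. The estimate extends to $f\in H^{-1/2}(\Gamma)$ by density, since $\mu^{-j-1}:H^{-1/2}\to L^2$ and $T(\lambda):H^{-1/2}\to H^{-3/2}$ are continuous.
\eproof

We can now prove Theorem \ref{main}. Every $\lambda$ in \eqref{new} satisfies $|\lambda|\ge|\im\lambda|\ge C_\epsilon$. If $C_\epsilon$ is large enough, it also satisfies \eqref{reg}, because
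$$|\lambda|^{1/2+\epsilon}\le(\re\lambda)^{1/2+\epsilon}+|\im\lambda|^{1/2+\epsilon}\le\big(C_\epsilon^{-1}+C_\epsilon^{\epsilon-1/2}\big)|\im\lambda|.$$
Let $(u_1,u_2)$ solve \eqref{itp} for such a $\lambda$, and let $f=u_1|_\Gamma=u_2|_\Gamma$. Then $T(\lambda)f=0$, and \eqref{T} yields
$$\min_\Gamma|b|\ \|\mu^{-j-1}f\|\lesssim C_\epsilon^{-2\epsilon}\|\mu^{-j-1}f\|,$$
with an implicit constant independent of $C_\epsilon$. As $\min_\Gamma|b|>0$, this forces $f=0$ once $C_\epsilon$ is large enough. Hence $u_1=u_2=0$.
\eproof

The same estimate also gives the bound of \cite[Theorem 5.1]{V3} on the inverse of $T(\lambda)$, now in the region \eqref{new}.

\begin{corol}
If $C_\epsilon$ is large enough and $\lambda$ lies in \eqref{new}, then $T(\lambda)$ is an isomorphism from $L^2(\Gamma)$ onto $H^{j+1}(\Gamma)$, and
$$\big\|T(\lambda)^{-1}\big\|_{H^{j+1}(\Gamma)\to L^2(\Gamma)}\lesssim|\lambda|^{j-1}.$$
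\end{corol}

{\it Proof.} By \eqref{T}, $T(\lambda)=\lambda^2b(I+K)\mu^{-j-1}$, where $K$ has norm at most $1/2$ on $L^2(\Gamma,n_0\,dS)$. Consider the bilinear form $\int_\Gamma f_1f_2\,n_0\,dS$. The operator $n_0^{-1}T(\lambda)$ is symmetric for this form by Green's formula, and so is $\mu$, because $L$ has a real eigenbasis. Taking transposes, we obtain
$$T(\lambda)=\lambda^2n_0\,\mu^{-j-1}(I+K^{\top})\,n_0^{-1}b.$$
It remains to note that $\mu^{j+1}:H^{j+1}(\Gamma)\to L^2(\Gamma)$ is an isomorphism of norm $\lesssim|\lambda|^{j+1}$.
\eproof

\end{document}
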